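# Optimal decoupling of tangent sequences in Orlicz and rearrangement invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a sum of adapted random variables and $N$ its decoupled version. Hitczenko and Montgomery-Smith proved that $\mathbb E\Phi(|M|)\le C^{1+q}\,\mathbb E\Phi(|N|)$ when $\Phi$ has growth exponent at most $q$. We characterize the continuous nondecreasing functions $\Phi$ for which $\mathbb E\Phi(|M|)\le A\,\mathbb E\Phi(\Lambda|N|)$ holds, and we determine the admissible pairs $(A,\Lambda)$ up to absolute factors. We also find the optimal bound for the distribution of $M$ in terms of that of the decoupled maximal function. This characterizes the rearrangement invariant spaces with the Fatou property in which decoupling holds. The results extend to every Banach space with the decoupling property. In particular, the $L_p$ decoupling constants of such a space, or of such a quasi-Banach space, are bounded uniformly in $p\ge1$. This answers a question of Cox and Veraar.

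## 1. Introduction

### 1.1. Setting

Let $X\neq\{0\}$ be a separable Banach space, and write $|x|=\|x\|$. Except in Corollaries 4 and 6, $X$ may also be a separable $r$-Banach space with $0<r\le1$. In that case we write $|x|=\|x\|^r$, so that $|\cdot|$ always satisfies the triangle inequality.

Let $d_1,\dots,d_n$ be $X$-valued random variables on $(\Omega,\mathcal F,P)$, adapted to $(\mathcal F_k)_{k=0}^n$. Let $\mu_k(\omega,\cdot)$ be a regular conditional law of $d_k$ given $\mathcal F_{k-1}$. On $\Omega\times X^n$ put
$$\bar P(d\omega,dy)=P(d\omega)\,\mu_1(\omega,dy_1)\cdots\mu_n(\omega,dy_n),\qquad \bar d_k=y_k. \tag{1}$$
Then $(\bar d_k)$ is the *decoupled tangent sequence* of Kwapień and Woyczyński [KW]. We write $P$ for $\bar P$ when no confusion can arise. Set
$$M_k=\sum_{i\le k}d_i,\qquad N_k=\sum_{i\le k}\bar d_i,\qquad N_k^*=\max_{i\le k}|N_i|,\qquad N^*=N_n^*.$$
Define $M^*$ and $d^*$ in the same way. Allowing a nontrivial $\mathcal F_0$ changes nothing, since one can prepend a zero term.

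Let $D_p(X)$ be the least constant such that
$$(\mathbb E\|M_n\|^p)^{1/p}\le D_p(X)\,(\mathbb E\|N_n\|^p)^{1/p}$$
for all adapted sequences in $L_p$, on all probability spaces. Its finiteness does not depend on $p\in(0,\infty)$ [CV, Theorem 4.1] and is called the *decoupling property*. The real line, all UMD spaces and the spaces $L_q$ with $0<q<\infty$ have this property [CV]. We assume it and put
$$D=D_r(X)^r,\qquad K=2^{12}D,$$
where $r=1$ for Banach spaces. Thus $D\ge1$ and $\mathbb E|M_n|\le D\,\mathbb E|N_n|$ for bounded adapted sequences. For $X=\mathbb R$, both $D$ and $K$ are absolute constants. The letters $C,c$ denote positive absolute constants unless stated otherwise.

As in [HM], $F_q$ and $G_p$ consist of the continuous nondecreasing functions with $\Phi(0)=0$ that satisfy, respectively, $\Phi(\lambda x)\le\lambda^q\Phi(x)$ and $\Phi(\lambda x)\ge\lambda^p\Phi(x)$ for all $\lambda\ge2$.

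### 1.2. Previous results

**The real case.** Hitczenko proved decoupling for functions of moderate growth [H1], and later showed that $\sup_{p\ge1}D_p(\mathbb R)<\infty$ [H3]. De la Peña [P] proved that $\mathbb Ee^{M_n}\le(\mathbb Ee^{2N_n})^{1/2}$. The main theorem of Hitczenko and Montgomery-Smith [HM] is
$$\mathbb E\Phi(|M_n|)\le C^{1+q}\,\mathbb E\Phi(|N_n|),\qquad \Phi\in F_q. \tag{2}$$
It extends a theorem of Klass [K] on randomly stopped sums. For $\Phi\in G_p\cap F_q$ it gives an Orlicz norm inequality with constant $C^{(1+q)/p}$, which [HM] transfers to interpolation spaces. Using an example of Talagrand reported in [H2], the authors show that no inequality holds uniformly over all convex $\Phi$. They leave open how far their assumption can be weakened.

**The vector case.** Cox and Veraar [CV] obtained an upper bound of order $p$ for $D_p(X)$ in Banach spaces with the decoupling property, and a uniform bound in Hilbert spaces. In their introduction they state as an open problem whether the constant can be taken independent of $p$ for general (quasi-)Banach spaces.

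**Tails.** For UMD spaces and arbitrary tangent conditionally symmetric pairs, Bodó and Yaroslavtsev [BY] proved
$$P(M^*>t)\le C_{p,X}\big((s/t)^p+P(N^*>s)\big).$$
This extends earlier scalar and Hilbert space results; see [KW, PG].

### 1.3. New results

Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and not identically zero. For $A\ge2$, let $\kappa_A(\Phi)$ be the least integer $J\ge1$ such that
$$\frac{\Phi(x)}{\Phi(x/2)}\le\left(A\,\frac{\Phi(Jx)}{\Phi(x)}\right)^{2^J}\qquad\text{whenever }\Phi(x)>0. \tag{3}$$
Put $\kappa_A(\Phi)=\infty$ if there is no such $J$, as happens when $\Phi$ vanishes at a positive point. Since $\kappa_{A^2}\le\kappa_A\le\kappa_{A^2}+1$, finiteness does not depend on $A$. Condition (3) permits arbitrarily fast growth. It restricts how abruptly the growth can slow down.

Call a real sequence *elementary* if it is a finite mixture, selected at time $0$, of sequences
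$$d_k=c_k\varepsilon_k1_{\{\varepsilon_1=\dots=\varepsilon_{k-1}=1\}},$$
where the $c_k$ are constants and the $\varepsilon_k$ are independent symmetric signs. Elementary sequences are conditionally symmetric martingale differences.

**Theorem 1.** *Let $A\ge2$ and $\kappa=\kappa_A(\Phi)$.*

*(a) If $\kappa<\infty$, then every adapted sequence satisfies*
$$\mathbb E\Phi(M^*)\le11\sqrt A\;\mathbb E\Phi(9K\kappa N^*),\qquad \mathbb E\Phi(|M_n|)\le45\sqrt A\;\mathbb E\Phi(72K\kappa|N_n|).$$

*(b) If $\Lambda\ge1$ and $\mathbb E\Phi(|M_n|)\le A\,\mathbb E\Phi(\Lambda N^*)$ for all elementary sequences, then $\kappa\le46\Lambda$.*

Thus $\Phi$ admits a decoupling inequality exactly when $\kappa_2(\Phi)<\infty$. For $X=\mathbb R$ and every $A\ge45^2$, the best $\Lambda\ge1$ in $\mathbb E\Phi(|M_n|)\le A\,\mathbb E\Phi(\Lambda|N_n|)$ equals $\kappa_A(\Phi)$ up to absolute factors.

**Corollary 2.** *For $\Phi\in F_q$ and every $\alpha\ge1$,*
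$$\mathbb E\Phi(|M_n|)\le45\cdot2^{\alpha/2}\;\mathbb E\Phi\big(CD\log(2+q/\alpha)\,|N_n|\big).$$
*For all $q$ and $\alpha$, the order $\log(2+q/\alpha)$ is optimal already for $X=\mathbb R$.*

The case $\alpha=1+q$ recovers (2) and extends it to $X$, with constant $(CD)^{1+q}$.

**Corollary 3 (the Cox–Veraar problem).** *For all $0<p<\infty$,*
$$D_p(X)\le64^{1/p}\,2^{20/r}D_r(X).$$
*Hence $\sup_{p\ge1}D_p(X)<\infty$ for every quasi-Banach space with the decoupling property.*

**Corollary 4.** *Let $X$ be a Banach space, and let $C_\Phi$ be the best constant in the Orlicz norm inequality $\|M_n\|_\Phi\le C_\Phi\|N_n\|_\Phi$.*

*(a) If $\Phi$ is convex and $\Phi(0)=0$, then $c\,\kappa_2(\Phi\vee1)\le C_\Phi\le CD\,\kappa_2(\Phi\vee1)$.*

*(b) If $\Phi\in G_p\cap F_q$ with $0<p\le q$, then $C_\Phi\le C^{1+1/p}D\log(1+q/p)$. For all $1\le p\le q$, some convex $\Phi\in G_p\cap F_q$ has $C_\Phi\ge c\log(1+q/p)$.*

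So the exponential dependence on $q/p$ that follows from (2) is replaced by a logarithmic one, which is sharp.

For the next result, let $f^\#(s)=\inf\{t\ge0:P(|f|>t)\le s\}$. Given a nonincreasing $g:(0,1)\to[0,\infty)$, extended by zero to $[1,\infty)$, define
$$Sg(s)=\inf_{b\ge e}\big[\,g(s/b)+g(sb)+g(sb^2)+g(sb^4)+g(sb^8)+\cdots\big],\qquad0<s<1.$$
The function $Sg$ is nonincreasing, and $Sg\ge g$.

**Theorem 5.**

*(a) For every adapted sequence, $(M^*)^\#(3s)\le K\,S[(N^*)^\#](s)$ for $0<s<1$.*

*(b) For every $g$ as above and every $\eta\in(0,1)$, there is an elementary sequence such that $(N^*)^\#\le4g$ on $(0,1)$ and*
$$P\big(|M_n|\ge Sg(s)/5\big)>s/250\qquad\text{for all }s\in[\eta,1).$$

**Corollary 6.** *Let $X$ be a Banach space. Let $U,V$ be rearrangement invariant quasi-Banach function spaces on $(0,1)$, where $V$ has the Fatou property. The following are equivalent, with constants that may depend on $U,V,X$.*

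1. *$\|M^*\|_V\le C\|N^*\|_U$ for all adapted sequences.*
2. *$\|M_n\|_V\le C\|N_n\|_U$ for all adapted sequences.*
3. *$\|Sg\|_V\le C\|g\|_U$ for all nonnegative nonincreasing $g\in U$.*

All the upper bounds come from one tail inequality.

**Theorem 7.** *For every adapted sequence, every $a\ge1$ and all $t_0\ge t_1\ge\dots\ge0$,*
$$P\Big(M^*>K\sum_{j\ge0}t_j\Big)\le(2+e^a)\,P(N^*>t_0)+\sum_{j\ge1}e^{-2^ja}\,P(N^*>t_j).$$

**Corollary 8.** *If $0<\epsilon\le e^{-e}$ and $P(N^*>t)\le\epsilon$, then*
$$P\big(M^*>CD\,t\log\log(1/\epsilon)\big)\le6\epsilon.$$
*The order $\log\log(1/\epsilon)$ is optimal as $\epsilon\to0$, even if $6$ is replaced by any larger constant.*

**Sources of the method.** Stopping according to the conditional size of the decoupled sum follows [K, H3, HM, CV]. The extremal sequences develop Talagrand's example. Lemma 2.3 combines the standard chain rule and variational inequality for relative entropy, and its factor $2$ parallels that in [P]. The new steps are the use of this change of measure to turn $L_1$ decoupling into a large deviation bound, the decomposition in Section 3, and the matching construction in Section 4. Numerical constants are not optimized.

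## 2. From $L_1$ decoupling to large deviations

### 2.1. Standard facts

**Predictable maps.** If $h_k:\Omega\times X\to X$ is $\mathcal F_{k-1}\otimes\mathcal B(X)$-measurable, then $(h_k(\cdot,\bar d_k))$ is a decoupled version of $(h_k(\cdot,d_k))$. This is immediate from (1).

**Large terms.** One has $P(d^*>t)\le2P(\bar d^*>t)$; see [H1] or [KW, Theorem 5.2.1]. Since $\bar d^*\le2N^*$,
$$P(d^*>2t)\le2P(N^*>t). \tag{4}$$

**Stopping times.** The variable $\pi_k(t)=\bar P(N_k^*>t\mid\mathcal F)$ is computed from $\mu_1,\dots,\mu_k$, so it is $\mathcal F_{k-1}$-measurable. It is nondecreasing in $k$, and $\pi_0(t)=0$. For $t>0$ and $0<\theta<1$, put
$$\tau(t,\theta)=\max\{k\le n:\pi_k(t)\le\theta\}.$$
Then $\tau=\tau(t,\theta)$ is a stopping time, because $\{\tau\ge k\}=\{\pi_k(t)\le\theta\}\in\mathcal F_{k-1}$. The definition and Markov's inequality give
$$\bar P(N_\tau^*>t\mid\mathcal F)\le\theta,\qquad P(\tau<n)\le\theta^{-1}P(N^*>t). \tag{5}$$

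**Symmetrization** (as in [H3]). Let $T_k=M_k-N_k$. Given $\mathcal F_{k-1}$ and $\bar d_1,\dots,\bar d_{k-1}$, the pair $(d_k,\bar d_k)$ has law $\mu_k\otimes\mu_k$. Hence the decoupled version $\bar T$ of $T$ is distributed as $N-N'$, where $N'$ is a conditionally independent copy of $N$ given $\mathcal F$.

Conditionally on $\mathcal F$, the increments of $N-N'$ are independent and symmetric. Lévy's reflection argument, with $|x|\le|2x|\le|x+y|+|x-y|$, gives
$$P(\bar T^*>4t)\le2P(|\bar T_n|>2t)\le4P(|N_n|>t). \tag{6}$$
We also have $|M_n|\le T^*+|N_n|$.

The next lemma is the usual Hoffmann-Jørgensen iteration.

**Lemma 2.1.** *Let $R_k$ be the partial sums of a finite sequence of independent variables $\xi_k$ with $|\xi_k|\le u$. If $P(R^*>u)\le\theta$, then $P(R^*>3mu)\le\theta^m$ for all integers $m\ge0$.*

*Proof.* Let $m\ge1$, and let $\nu$ be the first $k$ with $|R_k|>3(m-1)u$. On $\{\nu=j\}$ we have $|R_j|\le(3m-2)u$. So on this event, $R^*>3mu$ forces $\max_{k>j}|R_k-R_j|>2u$. The latter event is independent of $\{\nu=j\}$ and is contained in $\{R^*>u\}$. Summing over $j$ gives
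$$P(R^*>3mu)\le\theta\,P(R^*>3(m-1)u).\qquad∎$$

The following lemma is the only place where the decoupling property is used.

**Lemma 2.2.** *Let $v>0$. If $d^*\le v$ and $P(N^*>v)\le1/4$, then $P(M^*>12Dv)<1$.*

*Proof.* Let $\tau=\tau(v,1/2)$. By (5), $P(\tau=n)\ge1/2$. Lemma 2.1, applied conditionally on $\mathcal F$, gives
$$\mathbb EN_\tau^*\le3v\sum_{m\ge0}2^{-m}=6v.$$
Let $\nu$ be the first $k$ with $|M_k|>12Dv$. If $\nu\le n$ almost surely, then
$$6Dv<\mathbb E|M_{\tau\wedge\nu}|\le D\,\mathbb E|N_{\tau\wedge\nu}|\le6Dv,$$
a contradiction. ∎

### 2.2. Change of measure

**Lemma 2.3.** *Let $H\in\mathcal F$ have positive probability, and let $Q=P(\cdot\mid H)$. Construct $\bar Q$ as in (1), using $Q$ and the conditional laws of the $d_k$ under $Q$. If $\beta>0$ and $\bar P(B)\le e^{-\beta}$, then*
$$\beta\,\bar Q(B)\le2\log\frac1{P(H)}+\log2.$$

*Proof.* On $\mathcal F_{k-1}\otimes\mathcal B(X)$, the law of $(\omega,d_k(\omega))$ under $P$ is $P(d\omega)\mu_k(\omega,dx)$. Its law under $Q$ has a bounded density $f_k\ge0$ with respect to this measure. Put $z_k(\omega)=\int f_k(\omega,x)\,\mu_k(\omega,dx)$. Let $h_k=f_k/z_k$ where $z_k>0$, and $h_k=1$ elsewhere. Then $\int h_k\,d\mu_k=1$, and $h_k\mu_k$ is a conditional law of $d_k$ given $\mathcal F_{k-1}$ under $Q$.

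Set $Z=\prod_kh_k(\cdot,d_k)$ and $\bar Z=\prod_kh_k(\cdot,\bar d_k)$. Successive conditioning gives $\mathbb E_PZ=1$. By (1),
$$\Gamma:=\frac{d\bar Q}{d\bar P}=\frac{1_H}{P(H)}\,\bar Z.$$
For each $k$, the law of $h_k(\cdot,\bar d_k)$ under $\bar Q$ equals the law of $h_k(\cdot,d_k)$ under $Q$. The negative parts of their logarithms are integrable, since $h\log(1/h)\le1/e$. By additivity and Jensen's inequality,
$$\mathbb E_{\bar Q}\log\bar Z=\mathbb E_Q\log Z\le\log\mathbb E_QZ\le\log\frac1{P(H)}.$$
Thus $\mathbb E_{\bar Q}\log\Gamma\le2\log(1/P(H))$. A second application of Jensen's inequality gives
$$\beta\bar Q(B)-\mathbb E_{\bar Q}\log\Gamma\le\log\mathbb E_{\bar Q}\frac{e^{\beta1_B}}{\Gamma}\le\log\mathbb E_{\bar P}\,e^{\beta1_B}\le\log2.\qquad∎$$

**Lemma 2.4.** *Let $u>0$ and $\rho\ge1$. If $d^*\le u$ and $\bar P(N^*>u\mid\mathcal F)\le e^{-\rho}$ almost surely, then*
$$P(M^*>1584Du)\le e^{-5\rho}.$$

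*Proof.* Put $v=132u$ and $H=\{M^*>12Dv\}$, and suppose that $P(H)>e^{-5\rho}$. Lemma 2.1, applied conditionally with $m=44$, gives $\bar P(N^*>v)\le e^{-44\rho}$. For $Q=P(\cdot\mid H)$, Lemma 2.3 yields
$$\bar Q(N^*>v)\le\frac{10\rho+\log2}{44\rho}\le\frac14.$$
Lemma 2.2 requires no centering or symmetry, so it applies on $(\Omega,\mathcal F,Q)$. It gives $Q(H)<1$, which is false. ∎

**Lemma 2.5.** *Let $t>0$, $\rho\ge1$ and $\tau=\tau(t,e^{-\rho})$. For a stopping time $\sigma$ with values in $\{0,\dots,n\}$, put*
$$O(\sigma,t,\rho)=\max_{k\le n}\Big|\sum_{\sigma<i\le k}d_i1_{\{|d_i|\le2t,\ i\le\tau\}}\Big|.$$
*Then $P\big(O(\sigma,t,\rho)>3168Dt\big)\le e^{-5\rho}P(\sigma<n)$.*

*Proof.* Fix $j<n$ with $P(\sigma=j)>0$. Conditioning on $\{\sigma=j\}\in\mathcal F_j$ does not change the kernels $\mu_i$ for $i>j$. Under this conditioning, consider the sequence $(d_i1_{\{|d_i|\le2t,\ i\le\tau\}})_{i>j}$. Its terms are bounded by $2t$, and its decoupled version is $(\bar d_i1_{\{|\bar d_i|\le2t,\ i\le\tau\}})_{i>j}$.

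On $\{N_\tau^*\le t\}$ we have $|\bar d_i|\le2t$ for all $i\le\tau$. On this event the decoupled partial sums therefore equal $N_{k\wedge\tau}-N_{j\wedge\tau}$, and are bounded by $2t$. By (5), Lemma 2.4 applies with $u=2t$. Multiply its conclusion by $P(\sigma=j)$ and sum over $j<n$. ∎

## 3. Proof of Theorem 7

We may assume that $\sum t_j<\infty$. We may also assume that every $t_j$ is positive, by replacing $t_j$ with $t_j+2^{-j}\delta$ and letting $\delta\downarrow0$.

Write $\rho_j=2^ja$ and $p_j=P(N^*>t_j)$. Fix $m\ge1$, and for $0\le j\le m$ put
$$\tau_j=\tau(t_j,e^{-\rho_j}),\qquad \sigma_j=\tau_j\wedge\min\{k:|d_k|>2t_j\},$$
where $\min\emptyset=\infty$. Set $\sigma_{m+1}=0$. Then $\sigma_{m+1}\le\sigma_m\le\dots\le\sigma_0\le n$. By (4) and (5),
$$P(\sigma_j<n)\le P(\tau_j<n\text{ or }d^*>2t_j)\le(2+e^{\rho_j})\,p_j,\qquad0\le j\le m. \tag{7}$$

Let $O_j=O(\sigma_{j+1},t_j,\rho_j)$. For $j<m$, Lemma 2.5 and (7) give
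$$P(O_j>3168Dt_j)\le e^{-5\rho_j}(2+e^{2\rho_j})\,p_{j+1}\le e^{-\rho_{j+1}}p_{j+1}. \tag{8}$$
For $j=m$, the probability on the left is at most $e^{-5\rho_m}$.

Now work on the event $\{\tau_0=n,\ d^*\le2t_0\}$. There $\sigma_0=n$, so the blocks $(\sigma_{j+1},\sigma_j]$ partition $\{1,\dots,n\}$. If $\sigma_{j+1}<k<\sigma_j$, then every $i\le k$ satisfies $i\le\tau_j$ and $|d_i|\le2t_j$. Hence $|M_k-M_{\sigma_{j+1}}|\le O_j$.

It remains to account for the right endpoints of the nonempty blocks. For such an endpoint $k$, let $i$ be the least index with $\sigma_i=k$.

- If $i=0$, then $|d_k|\le2t_0$.
- If $i\ge1$, then $k<\sigma_{i-1}$, so $|d_k|\le2t_{i-1}$.

Distinct endpoints have distinct indices $i$, so the endpoints contribute at most $4\sum t_j$ in total. Thus, on our event,
$$M^*\le\sum_{j=0}^mO_j+4\sum_{j\ge0}t_j.$$
Since $3168D+4\le K$, inequalities (7) and (8) imply
$$P\Big(M^*>K\sum_jt_j\Big)\le(2+e^a)p_0+\sum_{j=1}^me^{-\rho_j}p_j+e^{-5\rho_m}.$$
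Let $m\to\infty$. ∎

## 4. The optimal rearrangement bound

### Proof of Theorem 5(a)

Let $g=(N^*)^\#$, so that $P(N^*>g(s))\le s$ for every $s>0$. Given $b\ge e$, apply Theorem 7 with
$$a=\log b,\qquad t_0=g(s/b),\qquad t_j=g(sb^{2^{j-1}})\quad(j\ge1).$$
The right-hand side of that theorem is at most
$$s\Big(1+\frac2b+\sum_{j\ge1}b^{-2^{j-1}}\Big)\le3s.$$
Hence $(M^*)^\#(3s)\le K\sum t_j$. Take the infimum over $b$. ∎

### Proof of Theorem 5(b)

Put $G(u)=g(e^{-u})$. This function is nondecreasing and vanishes for $u\le0$. Choose an integer $m$ with $e^{-m}\le\eta$. For integers $1\le L\le m$ and $\ell\ge0$, define
$$\Sigma_L(\ell)=\sum_{i>\ell}\frac{G(L-i)}{i},\qquad \ell_L=\min\{\ell\ge0:\Sigma_L(\ell)\le G(L+\ell+1)\}.$$
Since $\Sigma_L(L-1)=0$, we have $\ell_L\le L-1$.

**Construction.** Let $\gamma=1/30$. At time $0$, select component $L\in\{0,\dots,m\}$ with probability $\gamma(2/e)^L$. These probabilities sum to less than $1$. With the remaining probability, use the zero sequence.

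- In component $0$, also select at time $0$ an integer $\xi\in\{0,\dots,m+1\}$ with $P(\xi\ge u)=e^{-u}$ for $u=0,\dots,m+1$. Take a single step $\pm G(\xi)$.
- In component $L\ge1$, take steps labelled $i=L,L-1,\dots,\ell_L+1$, in this order. Step $i$ is $G(L-i)/i$ times an independent sign. Stop after the first negative sign.

This is an elementary sequence. Its decoupled version takes the same steps with fresh signs.

**Upper bound for $N^*$.** In component $L\ge1$, let $I$ be the label of the last step taken. Step $i$ is taken only if the preceding $L-i$ signs are positive, so
$$P(\text{component }L,\ I=i)\le\gamma e^{-L}2^i.$$
Conditionally on this event, $N$ is a Rademacher sum of variance at most
$$G(L-i)^2\sum_{h\ge i}h^{-2}\le2G(L-i)^2/i.$$
By the maximal form of Hoeffding's inequality, the conditional probability of $\{N^*>4G(L-i)\}$ is at most $2e^{-4i}$. We shall use the bound $\sum_{i>\ell}2^{i+1}e^{-4i}\le e^{-2\ell}$, valid for all $\ell\ge0$.

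Fix an integer $u\ge0$, and put $q_L=P(\text{component }L,\ N^*>4G(u))$. Clearly $q_0\le\gamma e^{-u-1}$. For $L\ge1$ there are three cases.

- If $u\le L$, use the Hoeffding bound for $i\ge L-u$ and the trivial bound for $i<L-u$. This gives
$$q_L\le\gamma e^{-L}(2^{L-u}+1)\le2\gamma e^{-u}(2/e)^{L-u}.$$
- If $L<u\le L+\ell_L$, the Hoeffding bound applies to every possible value of $I$. This gives
$$q_L\le\gamma e^{-L-2\ell_L}\le\gamma e^{-u}e^{-(u-L)}.$$
- If $u>L+\ell_L$, then $q_L=0$, because in this component $N^*\le\Sigma_L(\ell_L)\le G(L+\ell_L+1)\le G(u)$.

Summing over $L$,
$$P(N^*>4G(u))\le\gamma e^{-u}\Big(\frac1e+\frac2{1-2/e}+\frac1{e-1}\Big)\le9\gamma e^{-u}\le e^{-u-1}.$$
Given $s\in(0,1)$, choose $u$ with $e^{-u-1}<s\le e^{-u}$. Then $(N^*)^\#(s)\le4G(u)\le4g(s)$.

**Lower bound for $M_n$.** Fix $1\le L\le m$, and let $y_L=\max\{\Sigma_L(\ell_L),\,G(L+1)\}$. Component $L$ with all signs positive gives $M_n=\Sigma_L(\ell_L)$, and this event has probability at least $\gamma e^{-L}$. Component $0$ gives $|M_n|\ge G(L+1)$ with probability at least $\gamma e^{-L-1}$. Hence
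$$P(|M_n|\ge y_L)\ge\gamma e^{-L-1}. \tag{9}$$

We claim that $Sg(e^{-L})\le5y_L$. Take $b=e^a$ with $a=\max\{\ell_L,1\}$. Then
$$Sg(e^{-L})\le G(L+a)+G(L-a)+\sum_{j\ge1}G(L-2^ja).$$
If $\ell_L=0$, the first term is at most $y_L$. If $\ell_L\ge1$, the minimality of $\ell_L$ gives
$$G(L+a)<\Sigma_L(\ell_L-1)\le\Sigma_L(\ell_L)+G(L)\le2y_L.$$
The second term is at most $y_L$. For $j\ge1$ we have
$$G(L-2^ja)\le2\sum_{2^{j-1}a<i\le2^ja}\frac{G(L-i)}{i},$$
so the remaining sum is at most $2\Sigma_L(a)\le2y_L$. This proves the claim.

For $s\in[\eta,1)$, take $L=\lceil\log(1/s)\rceil$. Then $Sg(s)\le Sg(e^{-L})\le5y_L$, and $\gamma e^{-L-1}>\gamma e^{-2}s>s/250$. Now apply (9). ∎

### Proof of Corollary 6

Dilations are bounded on every rearrangement invariant quasi-Banach space. So statement 3 implies statement 1, by Theorem 5(a).

Still assuming statement 3, apply statement 1 to $T=M-N$. By (6), $(\bar T^*)^\#(s)\le4N_n^\#(s/4)$, and therefore $\|T^*\|_V\le C\|N_n\|_U$. Also $\|N_n\|_V\le C\|N_n\|_U$, because $Sg\ge g$. Since $|M_n|\le T^*+|N_n|$, statement 2 follows.

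Conversely, assume statement 1 or 2, and apply it to the sequence of Theorem 5(b), multiplied by a unit vector of $X$. This gives $\|M_n\|_V\le C\|g\|_U$. Since $Sg(s)\le5M_n^\#(s/250)$ on $[\eta,1)$, we obtain $\|1_{[\eta,1)}Sg\|_V\le C\|g\|_U$, uniformly in $\eta$. The Fatou property gives statement 3. ∎

We record a special case of Theorem 5(b).

**Lemma 4.1.** *Let $J\ge1$ be an integer, $B\ge e$ and $0<s\le B^{-2^J}$. There is an elementary sequence with*
$$P(|M_n|\ge1)>s/250,\qquad N^*\le20,\qquad P(N^*>20/J)\le s/B.$$

*Proof.* Let $g=5$ on $(0,s/B)$ and $g=5/J$ on $[s/B,1)$. If $b>B$, then $g(s/b)=5$. If $b\le B$, then $sb^{2^j}<1$ for $0\le j<J$, so the corresponding terms in the definition of $Sg(s)$ sum to at least $5$. Thus $Sg(s)\ge5$. Apply Theorem 5(b) with $\eta=s$. ∎

## 5. Proof of Theorem 1

### Part (a)

Put $J=\kappa$ and $\Lambda=9KJ$. By (3), $\Phi$ is positive on $(0,\infty)$. Fix $x>0$ and set
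$$w_i=\log\frac{A\,\Phi(Jx)}{\Phi(2^{-i}x)}>0,\qquad i\ge0.$$
Condition (3) at the point $2^{-i}x$, together with $\Phi(J2^{-i}x)\le\Phi(Jx)$, gives $w_{i+1}-w_i\le2^Jw_i$. Consequently $w_i\le4^{Ji}w_0$.

Let $i(j)=\lfloor j/(4J)\rfloor$. We apply Theorem 7 with
$$a=1+\frac{w_0}{2},\qquad t_0=\frac{Jx}{\Lambda},\qquad t_j=\frac{2^{-i(j)}x}{\Lambda}\quad(j\ge1).$$
These levels satisfy $K\sum t_j\le K(J+8J)x/\Lambda=x$.

If $i=i(j)\ge1$, then $2^j\ge2^{4Ji}\ge4\cdot4^{Ji}$, and so $2^jw_0/2\ge2w_i$. It follows that
$$e^{-2^ja}\le e^{-2^j}\left(\frac{\Phi(2^{-i(j)}x)}{\Phi(x)}\right)^2.$$
This also holds when $i(j)=0$, since $a\ge1$. Writing $Y=\Lambda N^*$, we obtain
$$\begin{aligned}P(M^*>x)\le{}&(2+e)\sqrt{\frac{A\,\Phi(Jx)}{\Phi(x)}}\;P(Y>Jx)\\&+\sum_{j\ge1}e^{-2^j}\left(\frac{\Phi(2^{-i(j)}x)}{\Phi(x)}\right)^2P(Y>2^{-i(j)}x).\end{aligned} \tag{10}$$

Since $\Phi$ is continuous and nondecreasing, for $y>0$ and $i\ge0$ we have
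$$\int_0^{y/J}\sqrt{\frac{\Phi(Jx)}{\Phi(x)}}\,d\Phi(x)\le\sqrt{\Phi(y)}\int_0^y\frac{d\Phi}{\sqrt\Phi}\le2\Phi(y)$$
and
$$\int_0^{2^iy}\left(\frac{\Phi(2^{-i}x)}{\Phi(x)}\right)^2d\Phi(x)\le\Phi(y)+\Phi(y)^2\int_y^\infty\frac{d\Phi}{\Phi^2}\le2\Phi(y).$$
Integrate (10) against $d\Phi(x)$ and use Tonelli's theorem:
$$\mathbb E\Phi(M^*)\le\Phi(0)+\Big(2(2+e)\sqrt A+2\sum_{j\ge1}e^{-2^j}\Big)\mathbb E\Phi(Y)\le11\sqrt A\;\mathbb E\Phi(Y).$$
This is the first inequality.

Apply it to $T=M-N$ and to the function $x\mapsto\Phi(2x)$, which has the same $\kappa_A$. By (6),
$$\mathbb E\Phi(2T^*)\le11\sqrt A\;\mathbb E\Phi(2\Lambda\bar T^*)\le44\sqrt A\;\mathbb E\Phi(8\Lambda|N_n|).$$
The second inequality follows from $\Phi(|M_n|)\le\Phi(2T^*)+\Phi(2|N_n|)$.

### Part (b)

Put $J=\lceil40\Lambda\rceil$, and fix $x>0$ with $\Phi(x)>0$. Set
$$W=\frac{A\,\Phi(Jx)}{\Phi(x)}\ge A\ge2,\qquad B=W^{10}\ge500W,\qquad s=B^{-2^J}.$$
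Multiply the sequence of Lemma 4.1 by $x$. Then $\Lambda N^*\le Jx$ almost surely, and $\Lambda N^*\le x/2$ outside an event of probability at most $s/B$. The assumed inequality gives
$$\frac{s}{250}\Phi(x)\le A\Phi(x/2)+\frac sB\,A\Phi(Jx)\le A\Phi(x/2)+\frac{s}{500}\Phi(x).$$
Therefore $\Phi(x/2)>0$ and
$$\frac{\Phi(x)}{\Phi(x/2)}\le\frac{500A}{s}\le B^{1+2^J}\le W^{2^{J+5}}.$$
So (3) holds with $J+5$ in place of $J$, and $\kappa\le J+5\le46\Lambda$. ∎

## 6. Proofs of the remaining corollaries

**Proof of Corollary 2.** For $\Phi\in F_q$, the left side of (3) is at most $2^q$. Hence
$$\kappa_{2^\alpha}(\Phi)\le\min\{J\ge1:q\le\alpha2^J\}.$$
The right side is comparable to $\log(2+q/\alpha)$, so the inequality follows from Theorem 1(a).

For $\Phi(x)=\min\{x^q,1\}\in F_q$, the displayed bound is an equality, as one sees by taking $x=1$ in (3). Theorem 1(b) with $A=2^{\alpha+6}\ge45\cdot2^{\alpha/2}$ gives optimality. ∎

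**Proof of Corollary 3.** Every positive power function satisfies (3) with $A=J=2$. Apply Theorem 1(a) to $\Phi(x)=x^{p/r}$. Since $45\sqrt2<64$ and $144K\le2^{20}D$,
$$\mathbb E\|M_n\|^p\le64\,(2^{20}D)^{p/r}\,\mathbb E\|N_n\|^p.$$
This is the stated bound. By the Aoki–Rolewicz theorem, every quasi-Banach space has an equivalent $r$-norm for some $r$. Such a renorming changes $D_p$ by a factor bounded independently of $p$. Separability is no restriction for strongly measurable random variables. ∎

**Proof of Corollary 4(a).** Put $\Psi=\Phi\vee1$. Suppose that $\Lambda=72K\kappa_2(\Psi)$ is finite and that $\mathbb E\Phi(|N_n|)\le1$. Theorem 1(a), applied to $(d_k/\Lambda)$, gives
$$\mathbb E\Phi(|M_n|/\Lambda)\le64\,\mathbb E\Psi(|N_n|)\le128.$$
By convexity, $\|M_n\|_\Phi\le128\Lambda$.

Conversely, suppose that $C_\Phi<\infty$. Deterministic sequences show that $C_\Phi\ge1$. Given an elementary sequence, put $v=\max\{1,\mathbb E\Phi(C_\Phi|N_n|)\}$. Multiply the sequence by the indicator of an independent event of probability $1/v$, revealed at time $0$. The new decoupled sum has Orlicz norm at most $1/C_\Phi$, so the new sum has norm at most $1$. For the original sequence, this says that $\mathbb E\Phi(|M_n|)\le v$. Thus
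$$\mathbb E\Psi(|M_n|)\le1+v\le2\,\mathbb E\Psi(C_\Phi|N_n|).$$
Theorem 1(b) gives $\kappa_2(\Psi)\le46C_\Phi$. ∎

**Proof of Corollary 4(b).** If $\Phi\in G_p\cap F_q$, then (3) holds whenever $J\ge2$ and $2^Jp\ge q$. So $\kappa_2(\Phi)\le2+\log_2(q/p)$. Also $64\Phi(x)\le\Phi(\max\{2,64^{1/p}\}\,x)$. The upper bound now follows from Theorem 1(a).

For $1\le p\le q$, take
$$\Phi(x)=q2^q\int_0^x\min\{s^{q-1},s^{p-1}\}\,ds.$$
This function is convex and belongs to $G_p\cap F_q$. With $R=q/p$, it satisfies $\Phi(1/2)=1$, $\Phi(1)=2^q$ and $\Phi(J)\le2^qRJ^p$ for $J\ge1$. For $J=\kappa_2(\Phi\vee1)$, condition (3) at $x=1$ gives
$$q\le2^J(1+\log_2R+p\log_2J).$$
Hence $R\le4^J(1+\log_2R)\le2\cdot4^J\sqrt R$. Since $J\ge1$, it follows that $J\ge c\log(1+R)$. Apply part (a). ∎

**Proof of Corollary 8.** Put $J=\lceil\log_2\log(1/\epsilon)\rceil+1$. Apply Theorem 7 with $a=1$, with $t_j=t$ for $j<J$, and with $t_j=0$ for $j\ge J$. This gives
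$$P(M^*>KJt)\le5\epsilon+\sum_{j\ge J}e^{-2^j}\le5\epsilon+2\epsilon^2\le6\epsilon.$$

For optimality, fix $A\ge1$ and let $\epsilon$ be small. Use Lemma 4.1 with $B=250A$, $s=B\epsilon$, and the largest $J$ such that $s\le B^{-2^J}$. Then $J=\log_2\log(1/\epsilon)+O_A(1)$, and
$$P(N^*>20/J)\le\epsilon,\qquad P(|M_n|\ge1)>A\epsilon.\qquad∎$$

## 7. Randomly stopped sums in arbitrary Banach spaces

Klass [K] treats $d_k=\xi_k1_{\{k\le\nu\}}$, where $\nu$ is a stopping time and $\xi_k$ is $\mathcal F_k$-measurable and independent of $\mathcal F_{k-1}$. For these sequences no assumption on the space is needed.

**Proposition 9.** *For randomly stopped sums in any separable Banach space, Theorems 1(a), 5(a) and 7 hold with $K=34$.*

*Proof.* We show that Lemma 2.5 holds with $30t$ in place of $3168Dt$. Let $R_k=\xi_1+\dots+\xi_k$ and $p_k=P(R_k^*>t)$. Let $m$ be the largest $k\le n$ with $p_k\le e^{-\rho}$. Here $\pi_k(t)=p_{k\wedge\nu}$, so $\tau\wedge\nu\le m$. Therefore, on $\{\sigma=j\}$,
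$$O(\sigma,t,\rho)\le\max_{k\le m}\Big|\sum_{j<i\le k}\xi_i1_{\{|\xi_i|\le2t\}}\Big|.$$
The right side is independent of $\mathcal F_j$, and it is at most $2t$ on $\{R_m^*\le t\}$. By Lemma 2.1 it exceeds $30t$ with probability at most $e^{-5\rho}$.

Section 3 now gives Theorem 7 with $K=30+4$. The other proofs are unchanged, since the symmetrized sequence $(\xi_k-\xi_k')1_{\{k\le\nu\}}$, with $(\xi_k')$ an independent copy of $(\xi_k)$, is again of Klass's form. ∎

Elementary sequences are mixtures of randomly stopped sums, and the inequality in Theorem 1(b) is preserved under mixtures. Hence $\kappa_2(\Phi)<\infty$ is also necessary and sufficient in Klass's setting.
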